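# The unitary principal W-algebras: a Friedan–Qiu–Shenker theorem in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every simple Lie algebra we determine all non-critical levels at which the simple principal W-algebra is unitary. In simply-laced types, including all $W_N$, only the discrete series occurs below $c=\operatorname{rank}\mathfrak g$. In that range we also classify all unitary highest weight modules. In types $B$ and $C$ the discrete series is replaced by a finite one.

## 1. Introduction

Let $\mathfrak g$ be a simple Lie algebra with rank $r$, Coxeter number $\mathsf h$ and lacing number $r^\vee$. Long roots have square length $2$, and we identify $\mathfrak h$ with $\mathfrak h^*$. For $\kappa=k+\mathsf h^\vee\in\mathbb C^\times$, let $\mathcal W^\kappa$ be the universal principal W-algebra of level $k$, and let $\mathcal W_\kappa$ be its simple quotient. The central charge is
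$$c=r-\tfrac{12}{\kappa}(\kappa\rho^\vee-\rho,\ \kappa\rho^\vee-\rho).$$

### Previous results

- The unitary levels are known for $\mathfrak{sl}_2$ [FQS, GKO] and for $\mathfrak{sl}_3$ [Miz, CTW].
- For simply-laced $\mathfrak g$, Arakawa, Creutzig and Linshaw [ACL] proved unitarity of the discrete series. They showed that no other nondegenerate admissible level has *all* its modules unitary. See [CKL] for this test in other types.
- A recent preprint [O] shows that simple modules of unitary strongly rational vertex operator algebras are unitary. Together with [ACL], this decides rational $\kappa>0$ in simply-laced types. It does not apply to irrational $\kappa$.
- Kac, Möseneder Frajria and Papi [KMP2, Theorem 1.2] proved that $\mathcal W_\kappa$ is unitary for $\kappa<0$, and for all $c\ge r$ if $\mathfrak g$ is simply laced. In Remark 4.7 they state the expectation that the discrete series and the range $c\geq r$ exhaust the unitary cases.

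### New results

**Theorem A.** The algebra $\mathcal W_\kappa$ is unitary exactly in the following cases.

1. **Types $A,D,E$:** $c\ge r$, or
$$c=c_m:=r\Big(1-\frac{\mathsf h(\mathsf h+1)}{m(m+1)}\Big)\quad\text{for an integer } m\ge \mathsf h.$$
2. **Type $B_n$, $n\ge2$:** $\kappa<0$, or $\kappa=1-1/t$ with
$$t\in\{n+1,n+2,\dots,2n+2\}\cup\{n+\tfrac12,\ n+\tfrac32\},$$
or with $n=2$ and $t\in\{\frac83,\frac{10}3\}$.
3. **Type $C_n$:** $1/(2\kappa)$ is in the list for $B_n$.
4. **Types $G_2,F_4$:** $\kappa<0$, or $c=0$.

**Theorem B.** Let $\mathfrak g$ be simply laced and $c<r$. An irreducible highest weight $\mathcal W^\kappa$-module is unitary if and only if $c=c_m$ for some $m\ge\mathsf h$ and it is one of the finitely many irreducible $\mathcal W_\kappa$-modules.

The "only if" statements are the new part. The "if" statements follow from [KMP2, ACL, CL]. Theorem A(1) proves the expectation of [KMP2], and Theorem B extends the theorem of [FQS] to all simply-laced types.

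### Method

Our proof shares ingredients with the scheme that [KMP1] used for minimal W-algebras. That scheme has three steps:

- Parametrize highest weights by free field momenta.
- Locate the degeneracies of the Hermitian form by quantum Hamiltonian reduction and Arakawa's theorem.
- Transport the signature by continuity.

Here the aim is to disprove unitarity. The degeneracy locus forces every antilinear involution to preserve real momenta (§4). For $\kappa>0$, real momenta give a lower bound on conformal weights in fusion products. This contradicts a positivity inequality proved in §3 (§5). Non-real levels are excluded by continuity, adapting the third step (§7).

## 2. Conventions and quoted results

We consider vertex operator algebras $V=\mathbb C\mathbf 1\oplus\bigoplus_{n\ge2}V_n$ with conformal vector $\omega$. Such a $V$ has a unique invariant bilinear form with $(\mathbf 1,\mathbf 1)=1$. Its radical is the maximal ideal.

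An *involution* is an antilinear automorphism $\phi$ with $\phi^2=1$ and $\phi\omega=\omega$. It is *positive* if $\langle a,a'\rangle_\phi=(\phi a,a')$ is positive definite. We call $V$ *unitary* if it has a positive involution.

A positive energy module is *unitary* if, for some involution $\phi$, it has an inner product with $a_n^\dagger=(-1)^e\phi(a)_{-n}$ for every quasi-primary $a$ of weight $e$. We write $M'$ for the contragredient of $M$, and $\overline M$ for the complex conjugate of $M$ twisted by $\phi$.

Put $b=\sqrt\kappa$ and $Q=b\rho^\vee-\rho/b$. Let $\Delta$ be the root system and $W$ the Weyl group.

**(Q1) Free fields** (see [A07, AF]). The Miura map embeds $\mathcal W^\kappa$ in the Heisenberg algebra $\pi$ of $\mathfrak h$, with $\omega=\frac12\sum_i J_iJ_i+\partial Q$. The weight spaces of the image vary continuously with $b$.

The Zhu algebra is $\mathbb C[\mathfrak h]^W$, filtered by degree, and its associated graded algebra is $\mathcal W^\kappa/C_2(\mathcal W^\kappa)$. So Verma modules $M(\gamma)$ and their simple quotients $L(\gamma)$ are labelled by a *momentum* $\gamma\in\mathfrak h/W$. The top vector of the Fock module $\pi_\beta$ has momentum $\beta-Q$. We have $L(\gamma)'=L(-\gamma)$, and the lowest conformal weight is
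$$h(\gamma)=\tfrac12(\gamma,\gamma)-\tfrac12(Q,Q).\tag{1}$$

**(Q2) Reduction** [A07]. There is an exact functor from the affine category $\mathcal O$ of level $k$ to $\mathcal W^\kappa$-modules. It sends a Verma module whose highest weight has finite part $b\gamma-\rho$ to $M(\gamma)$. It sends the simple quotient to $L(\gamma)$ if $b\gamma-\rho$ is antidominant, and to $0$ otherwise.

**(Q3) Irrational levels** [AF]. Let $\kappa\notin\mathbb Q$. Then $\mathcal W^\kappa$ is simple. Writing $\hat\alpha=\alpha/|\alpha|$, we have
$$\mathcal W^\kappa=\bigcap_{i=1}^r \mathrm{Vir}_i\otimes\pi(\alpha_i^\perp),$$
where $\mathrm{Vir}_i$ is generated by $\frac12\hat\alpha_i\hat\alpha_i+(Q,\hat\alpha_i)\partial\hat\alpha_i$.

For a dominant weight $\lambda$ and a dominant coweight $\mu$, both integral, the top vector of $\pi_{\lambda/b-b\mu}$ generates the simple module
$$T_{\lambda,\mu}=L(\gamma_{\lambda,\mu}),\qquad \gamma_{\lambda,\mu}=(\lambda+\rho)/b-b(\mu+\rho^\vee).$$
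Feigin–Frenkel duality is realized inside $\pi$ and exchanges the roles of $\lambda$ and $\mu$. The duality $\mathcal W^\kappa(\mathfrak g)\cong\mathcal W^{1/(r^\vee\kappa)}({}^L\mathfrak g)$ itself holds for all $\kappa\ne0$ [AFO].

**(Q4) Zhu bimodules** [A15, §§7–8]. Let $E_\lambda$ be the simple $\mathfrak g$-module of dominant integral highest weight $\lambda$. The Drinfeld–Sokolov reduction of its Weyl module is finitely strongly generated, hence $C_1$-cofinite. Its Frenkel–Zhu bimodule is the finite-dimensional Drinfeld–Sokolov reduction of $E_\lambda\otimes U(\mathfrak g)$, as a $Z(\mathfrak g)$-bimodule. For $\kappa\notin\mathbb Q$ this reduced Weyl module is $T_{\lambda,0}$.

**(Q5) Tensor products** [H]. The $C_1$-cofinite grading-restricted generalized $V$-modules form a vertex tensor category $(\mathcal C,\boxtimes)$. In particular, products of intertwining operators in $\mathcal C$ converge for $|z_1|>|z_2|>0$. When also $|z_2|>|z_1-z_2|$, they equal convergent iterates through the fusion product of the first two modules. The image of an intertwining operator on two $C_1$-cofinite modules is $C_1$-cofinite [Miy].

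**(Q6) Admissible levels** [A15, KW2, AEM]. Let $\kappa=p/q>0$ in lowest terms. Suppose that either

- $(q,r^\vee)=1$, $p\ge\mathsf h^\vee$ and $q\ge\mathsf h$; or
- $(q,r^\vee)>1$, $p\ge\mathsf h$ and $q\ge r^\vee\,\mathsf h^\vee({}^L\mathfrak g)$.

Then $\mathcal W_\kappa$ is the reduction of the simple affine vertex algebra, and it is rational and $C_2$-cofinite. Its character at $\tau=i\epsilon$ is asymptotic to $Ae^{\pi g/(12\epsilon)}$ as $\epsilon\downarrow0$, with $A>0$. In the two cases respectively,
$$g=r-\frac{12|\rho|^2}{pq},\qquad g=r-\frac{12|\rho^\vee|^2}{pq}.$$

## 3. Two consequences of positivity

The first result combines positivity with crossing, as in the conformal bootstrap. The module in it is not assumed unitary.

**Proposition 3.1.** Let $V$ be unitary. Let $M$ be a simple module with real lowest weight $h$, such that $M,M'\in\mathcal C$. Then $\overline M\boxtimes M$ has a conformal weight with real part at most $2h$.

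*Proof.* Choose lowest weight vectors $u\in M$ and $u'\in M'$ with nonzero pairing. Apply skew-symmetry and adjunction to the module map of $M$, and use $V'\cong V$. This gives an intertwining operator $\mathcal Y:M\times M'\to V$ with
$$\mathcal Y(u,z)u'=z^{-2h}\sum_{n\ge0}w_nz^n,\qquad w_n\in V_n.$$
The coefficient $w_0$ is a nonzero multiple of the pairing of $u$ and $u'$. We normalize it to be $\mathbf 1$.

Conjugation gives $\overline{\mathcal Y}:\overline M\times\overline{M'}\to V$, whose corresponding coefficients are $\phi w_n$. Let $\mathcal Y^*:\overline M\times V\to\overline M$ be its adjoint, with the constant phase removed. For $0<z<1$,
$$F(z):=\big\langle \bar u',\,\mathcal Y^*(\bar u,1)\,\mathcal Y(u,z)u'\big\rangle=z^{-2h}\sum_{n\ge0}\langle w_n,w_n\rangle_\phi\,z^n\ \ge\ z^{-2h}.$$

Put $\zeta=(1-z)/z$. By (Q5) and homogeneity, for $\frac12<z<1$ there is also a convergent expansion
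$$F(z)=z^{-2h}\sum_{\nu,l}C_{\nu,l}\,\zeta^{\nu-2h}(\log\zeta)^l .$$
Here $\nu$ runs over the weights of $\overline M\boxtimes M$. This module is finitely generated, so $l$ is bounded and the $\nu$ lie in finitely many sets $\nu_0+\mathbb Z_{\geq0}$. If $\operatorname{Re}\nu>2h$ for all $\nu$, then $F(z)\to0$ as $z\uparrow1$. This contradicts the lower bound. ∎

The second result is needed only for Theorem B. Its first step refines the high-energy limit used in [KMP2, §3].

**Proposition 3.2.** Suppose that the maximal ideal $I$ of $V$ acts nontrivially on a unitary module $M$. Then $I_d\neq0$ for some $d\le c/16$.

*Proof.* The annihilator of $M$ is a $\phi$-stable ideal. After dividing by it, we may assume that $M$ is faithful and $I\ne0$. The ideal $I$ is $\phi$-stable and is spanned by the $L_{-1}$-descendants of its quasi-primary vectors.

*Step 1: a positive primary field.* Let $0<x<1$ and $\epsilon=1/x-x$. Take $u\in M$ and quasi-primary $a,a'\in I$ of weights $e,e'$. For $x$ near $1$, unitarity and associativity give
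$$\langle Y(a,x)u,Y(a',x)u\rangle=(-1)^ex^{-2e}\sum_n\epsilon^{-n-1}\langle u,Y(\phi(a)_{(n)}a',x)u\rangle.\tag{2}$$
Let $J\subset I$ be the span of all $n$-th products of two elements of $I$. By (2) and faithfulness, $J\neq0$. Let $d$ be its lowest weight.

By the commutator formula, $J$ is stable under $L_m$ for $m\ge-1$. So $J_d$ consists of primary vectors. The identities
$$(L_{-1}a)_{(n)}=-na_{(n-1)},\qquad a_{(n)}L_{-1}a'=L_{-1}(a_{(n)}a')+na_{(n-1)}a'$$
show that $J_d$ is spanned by the vectors
$$\beta(a,a')=(-1)^e\phi(a)_{(e+e'-d-1)}a'$$
with $a,a'\in I$ quasi-primary.

Extend $\beta$ sesquilinearly. By polarization, there is a sum $a$ of quasi-primary vectors with $s:=\beta(a,a)\ne0$. By (2),
$$\langle u,Y(s,1)u\rangle=\lim_{x\uparrow1}\epsilon^{-d}\,\|Y(\epsilon^{L_0}a,x)u\|^2\ge0 .$$
Thus $B(u,v)=\langle u,Y(s,1)v\rangle$ is positive semidefinite. It is nonzero by faithfulness, so we can fix $u$ with $B(u,u)=1$.

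*Step 2: Cauchy–Schwarz.* Put $v=Y(\omega,x)u$, $w=x-1$ and $z=1/x-1$. The series defining $B(u,v)$ and
$$B(v,v)=x^{-4}\langle u,Y(\omega,1/x)Y(s,1)Y(\omega,x)u\rangle$$
converge absolutely, because $1/x>1>x$. Applying Cauchy–Schwarz to truncations of $v$ gives $B(v,v)\ge|B(u,v)|^2$.

Since $s$ is primary of weight $d$, the operator product expansion at $1$ gives
$$B(u,v)=\frac d{w^2}+O(|w|^{-1}),$$
$$B(v,v)=\frac{d^2}{z^2w^2}+\frac{2d}{zw(z-w)^2}+\frac{c}{2(z-w)^4}+O(|w|^{-3}).$$
Multiply the inequality by $w^4$ and let $x\uparrow1$, so that $z/w\to-1$. We obtain $d^2-d/2+c/32\ge d^2$, that is, $d\le c/16$. ∎

## 4. The degeneracy locus controls the involutions

In this section $\kappa\notin\mathbb Q$. Let $O$ be a $W$-orbit of roots, with positive part $O_+$. Put $\kappa_O=2\kappa/|\alpha|^2$ for $\alpha\in O$, and $m=|O_+|$. Define
$$P_O(\gamma;y)=\prod_{\alpha\in O_+}\big(y-(\gamma,\hat\alpha)^2\big)=\sum_{l=0}^m(-1)^le_l^O(\gamma)\,y^{m-l},$$
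$$y^O_{ij}=\frac{(i-j\kappa_O)^2}{2\kappa_O}\qquad(i,j\ge1).$$
For fixed $O$, the numbers $y^O_{ij}$ are nonzero and distinct. The linear factors of $P_O(\,\cdot\,;y^O_{ij})$ form a single $W$-orbit. Hence these polynomials are pairwise non-proportional primes of $\mathbb C[\mathfrak h]^W$.

**Lemma 4.1.**

(a) $M(\gamma)$ has finite length. Its composition factors have momenta in $\gamma+b^{-1}\mathbb Z\Delta$.

(b) Let $D_N$ be the set of $\gamma$ for which $M(\gamma)\to L(\gamma)$ has a kernel in some depth $\le N$. Then $D_N$ is the union of the hypersurfaces $P_O(\gamma;y_{ij}^O)=0$ with $ij\le N$.

*Proof.* Since $\kappa\notin\mathbb Q$, each $\alpha\in\Delta$ has at most one integral affine root $\alpha+j\delta$ above it. So integral Weyl groups are finite. Part (a) follows from the linkage principle [KK] and (Q2).

For (b), choose $b\gamma-\rho$ antidominant. By [KK], the affine Verma module is reducible exactly when $(b\gamma,\alpha^\vee)=i-j\kappa_O$ for some $O$, some $\alpha\in O$ and some $i,j\ge1$. These equations define the stated hypersurfaces. Off all of them, $M(\gamma)$ is simple by (Q2).

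At a very general point of one hypersurface, the integral root system is $\{\pm(\alpha+j\delta)\}$. The affine Verma module then has length two. By (Q2), the maximal submodule of $M(\gamma)$ is $M(\gamma-i\alpha/b)$, and by (1) it starts in depth $ij$.

Finally, $D_N$ is the zero set of one polynomial, the product of the Gram determinants in depths $\leq N$. Its components are therefore among our countably many hypersurfaces, and they are exactly those with $ij\le N$. ∎

**Lemma 4.2.** Let $\phi$ be any involution of $\mathcal W^\kappa$, and let $\Phi$ be the induced antilinear automorphism of $\mathbb C[\mathfrak h]^W$. There is a permutation $O\mapsto O'$ of the root orbits such that
$$|O|=|O'|,\qquad \Phi(e_l^O)=e_l^{O'}\ \text{ for all } l,\qquad \overline{\kappa_O}=\kappa_{O'}^{\pm1}.$$
If $\gamma\in\mathfrak h_{\mathbb R}$, then $\overline{L(\gamma)}$ also has momentum in $\mathfrak h_{\mathbb R}$.

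*Proof.* We have $\overline{L(\gamma)}=L(\gamma^\phi)$, where $f(\gamma^\phi)=\overline{(\Phi f)(\gamma)}$. Conjugation preserves graded dimensions, so it preserves every $D_N$. Hence $\Phi$ permutes the primes $P_O(\,\cdot\,;y_{ij}^O)$ up to scalars, preserving the product $ij$. For $y=y^O_{ij}$, write
$$\sum_l(-1)^l\,\Phi(e^O_l)\,\bar y^{\,m-l}=C\,P_{O'}(\,\cdot\,;y').\tag{3}$$

The map $\Phi$ preserves the degree filtration. Comparing top degree terms in $\gamma$ shows that $O'$ and $C$ depend only on $O$, and that $|O'|=|O|$. Comparing terms of degree $2m-2$ gives $y'=u\bar y+v$ for constants $u,v$.

With this substitution, (3) holds for infinitely many $\bar y$, hence identically in $\bar y$. The coefficients of $\bar y^m$ and $\bar y^{m-1}$ give
$$Cu^m=1,\qquad \Phi(e_1^O)=u^{-1}(e_1^{O'}-mv).$$
Now $e_1^O=e_1^{O'}=\frac mr(\gamma,\gamma)$. By (1), $\Phi$ fixes this polynomial, since $\phi\omega=\omega$ and hence $c$ is real. So $u=C=1$ and $v=0$, which gives $\Phi(e_l^O)=e_l^{O'}$.

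Taking $ij=1$ gives $\overline{y_{11}^O}=y_{11}^{O'}$. This is the relation $\overline{\kappa_O}=\kappa_{O'}^{\pm1}$.

Since $O$ spans $\mathfrak h$, a momentum $\gamma$ is real exactly when all zeros of $P_O(\gamma;\,\cdot\,)$ lie in $[0,\infty)$. This proves the last claim. ∎

## 5. Positive irrational levels

**Theorem 5.1.** If $\kappa>0$ is irrational, then $\mathcal W_\kappa=\mathcal W^\kappa$ is not unitary.

*Proof.* Here $b$ and $Q$ are real, and $Q\neq0$. Put $h_*=-|Q|^2/2<0$.

The vector $\xi=6\rho$ is both a strictly dominant integral weight and a strictly dominant integral coweight. Choose positive integers $A,B$ with $|A-\kappa B|$ small, and put
$$\lambda=A\xi-\rho,\qquad\mu=B\xi-\rho^\vee,\qquad M=T_{\lambda,\mu}.$$
The momentum of $M$ is $(A-\kappa B)\xi/b$. It is $W$-conjugate to its negative, so $M'\cong M$. By (1), we can make the lowest weight $h$ of $M$ so close to $h_*$ that
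$$2h<h_*.\tag{4}$$

*Step 1: fusion rules.* By (Q4) and duality, $T_{\lambda,0}$ and $T_{0,\mu}$ lie in $\mathcal C$.

A nonzero intertwining operator $T_{\lambda,0}\times L(\gamma)\to L(\gamma')$ gives a nonzero quotient of the Frenkel–Zhu bimodule of $T_{\lambda,0}$ on which the two actions have characters $\gamma'$ and $\gamma$ [FZ]. Apply (Q4) and Kostant's theorem on the central characters occurring in a tensor product with $E_\lambda$ [Ko]. We get
$$\gamma'\in W(\gamma+\nu/b)\quad\text{for a weight $\nu$ of } E_\lambda.\tag{5}$$
By duality, the corresponding rule for $T_{0,\mu}$ is
$$\gamma'\in W(\gamma-b\nu')\quad\text{for an integral coweight }\nu'.\tag{6}$$

*Step 2: $M$ is a quotient of $T_{\lambda,0}\boxtimes T_{0,\mu}$.* The Heisenberg intertwining operator $\pi_{\lambda/b}\times\pi_{-b\mu}\to\pi_{\lambda/b-b\mu}$ is nonzero on the top vectors. So the fusion product is nonzero, by (Q3) and (Q5).

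Apply (5) and (6) to one of its simple quotients. For some $w\in W$,
$$w\big(\rho+\nu-\kappa(\mu+\rho^\vee)\big)=\lambda+\rho-\kappa(\rho^\vee+\nu').$$
As $\kappa$ is irrational, $w(\rho+\nu)=\lambda+\rho$. The only weight of $E_\lambda$ with $|\nu+\rho|=|\lambda+\rho|$ is $\lambda$. So the quotient is $M$, and in particular $M\in\mathcal C$. (In simply-laced types the fusion product is known to equal $M$ [CDN].)

*Step 3: real modules.* Objects of $\mathcal C$ are finitely generated and grading-restricted, so they have finite filtrations by highest weight modules. By Lemma 4.1(a), they have finite length. Call a finite length module *real* if all its composition factors have real momentum. By (1), all conformal weights of a real module are at least $h_*$.

There is no nonsplit extension $0\to X\to E\to Y\to0$ between a real and a non-real simple module. Suppose there were one. The lowest weights then differ by an integer. After passing to contragredients if necessary, we may assume that the lowest weight of $Y$ is at most that of $X$.

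The two momenta differ, so the top vector of $Y$ lifts to a highest weight vector of $E$. This vector generates $E$, since the extension is nonsplit. Thus $X$ and $Y$ occur in the same Verma module, contrary to Lemma 4.1(a).

Consequently a finite length module is real as soon as all its simple quotients are real.

*Step 4: fusion with $M$ preserves real modules.* Let $Y\in\mathcal C$ be real, and let $T$ be $T_{\lambda,0}$ or $T_{0,\mu}$. A simple quotient $Z$ of $T\boxtimes Y$ gives a nonzero intertwining operator $T\times Y\to Z$.

Take the first term $Y_i$ of a composition series of $Y$ on which this operator is nonzero. It induces a nonzero operator $T\times(Y_i/Y_{i-1})\to Z$. By (5) or (6), $Z$ is real. Hence $T\boxtimes Y$ is real by Step 3.

By Step 2 and associativity, $M\boxtimes Y$ is a quotient of $T_{\lambda,0}\boxtimes(T_{0,\mu}\boxtimes Y)$. So it is real.

*Step 5: conclusion.* Suppose $\phi$ is a positive involution. By Lemma 4.2, $\overline M$ is real. By Step 4, all weights of $\overline M\boxtimes M$ are at least $h_*$. Proposition 3.1 then gives $h_*\le2h$, contradicting (4). ∎

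## 6. Positive rational levels

Let $\kappa=p/q>0$ in lowest terms, and suppose that $\mathcal W_\kappa$ is unitary. Then $c=2\langle\omega,\omega\rangle_\phi\ge0$.

**Lemma 6.1.** If $\kappa$ satisfies the hypotheses of (Q6), then $g\le c$. Equivalently,
$$|q\rho-p\rho^\vee|^2\le\begin{cases}|\rho|^2&\text{if }(q,r^\vee)=1,\\ |\rho^\vee|^2&\text{otherwise.}\end{cases}\tag{7}$$

*Proof.* There are finitely many simple modules. All are $C_1$-cofinite and have rational weights. Let $h_0$ be the least lowest weight. Proposition 3.1 gives $h_0\le2h_0$, so $h_0\geq0$. By modular invariance [Z], the vacuum character at $i\epsilon$ is $O(e^{\pi c/(12\epsilon)})$. Now use (Q6). ∎

The comparison of $g$ with $c$ is the test used in [ACL, CKL]. The lemma also follows from [O].

**Types $A,D,E$.** Assume $c<r$. Put $d=|p-q|\ge1$ and $m=\min(p,q)$. Then
$$c=r\Big(1-\frac{\mathsf h(\mathsf h+1)d^2}{m(m+d)}\Big).$$
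So $c\ge0$ forces $m\ge d\mathsf h$, and (Q6) applies. Inequality (7) gives $d=1$. Hence $c=c_m$ with $m\ge\mathsf h$.

**Type $B_n$.** Here $\rho=(n-\frac12,\dots,\frac12)$ and $\rho^\vee=(n,\dots,1)$. Thus
$$c=-\frac n\kappa\big((2n+2)\kappa-(2n+1)\big)\big((2n+1)\kappa-(2n-1)\big).$$
The condition $c\ge0$ says that $\kappa=1-1/t$ with $n+\frac12\le t\le2n+2$. We have $t=q/d$, where $d=q-p$.

The cases $d=1$ and $t=n+\frac12$ are listed in Theorem A. In all other cases $d\ge2$, $q\ge2n+2$ and $p\ge2n$, so (Q6) applies. After multiplication by $12/n$, inequality (7) reads
$$d^2(n^2-1)+3\big(q-d(n+1)\big)^2\le\begin{cases}4n^2-1&q\text{ odd},\\2(n+1)(2n+1)&q\text{ even}.\end{cases}$$

- If $d=2$, then $q$ is odd and $|q-2n-2|\le1$. So $t=n+\frac32$.
- If $d\ge3$, then $d^2(n-1)\le4n+2$, which forces $n=2$ and $d=3$. Then $q$ is even and $|q-9|\le1$. So $t\in\{\frac83,\frac{10}3\}$.

**Types $G_2,F_4$.** The central charges are respectively
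$$194-168\kappa-56/\kappa\qquad\text{and}\qquad1324-936\kappa-468/\kappa .$$
Their maxima on $\kappa>0$ are $194-112\sqrt3$ and $1324-936\sqrt2$. Both are less than $\frac12$. By [FQS], $c=0$.

## 7. Non-real levels

**Theorem 7.1.** If $\mathfrak g$ is not simply laced and $\kappa\notin\mathbb R$, then $\mathcal W_\kappa$ is not unitary.

*Proof.* By (Q3), $\mathcal W_\kappa=\mathcal W^\kappa$. Suppose $\phi$ is a positive involution, and apply Lemma 4.2.

If $\phi$ fixed both root orbits, we would have $|\kappa|=|r^\vee\kappa|=1$, which is impossible. So $\phi$ exchanges them. They then have equal size, so $\mathfrak g$ is $B_2$, $G_2$ or $F_4$. Moreover $|\kappa|^2=1/r^\vee$.

*Step 1: uniqueness.* In these types, let $\kappa\notin\mathbb Q$ be arbitrary. We claim that two involutions $\phi,\phi'$ inducing the same permutation of orbits are equal if $\phi$ is positive.

The linear automorphism $G=\phi\phi'$ fixes all $e_l^O$. These polynomials separate generic $W$-orbits. To see this, embed $\mathfrak h$ in $\mathbb C^O$ by $\gamma\mapsto((\gamma,\hat\alpha))_\alpha$. The $e_l^O$ determine this vector up to permutation. A permutation taking a generic point of $\mathfrak h$ into $\mathfrak h$ preserves $\mathfrak h$, so it is an automorphism of the root system $O$. Here $O$ has type $A_1\times A_1$, $A_2$ or $D_4$, and in each case $\operatorname{Aut}(O)=W$.

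So $G$ acts trivially on the Zhu algebra, hence on $\mathcal W^\kappa/C_2(\mathcal W^\kappa)$. That quotient generates, as a differential algebra, the graded algebra of Li's filtration of $\mathcal W^\kappa$. Therefore $G$ is unipotent on each weight space.

On the other hand, $\langle Ga,a'\rangle_\phi=\langle a,a'\rangle_{\phi'}$ is Hermitian. So $G$ is self-adjoint for a positive definite form. Hence $G=1$.

*Step 2: deformation.* Put $b=(r^\vee)^{-1/4}e^{i\theta}$ with $0<\theta<\pi$. Then
$$(Q,\hat\alpha_j)=(b_j-b_j^{-1})/\sqrt2,$$
where $b_j=b$ for long simple roots and $b_j=1/\bar b$ for short ones.

Let $\tau$ be the symmetry of the Coxeter graph that exchanges long and short roots. Then $(Q,\hat\alpha_{\tau j})=-\overline{(Q,\hat\alpha_j)}$. By (Q3), the antilinear automorphism $\phi_0:\hat\alpha_j\mapsto-\hat\alpha_{\tau j}$ of $\pi$ restricts to an involution of $\mathcal W^\kappa$. It exchanges the two orbits. By Step 1, $\phi=\phi_0$ at the given level.

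The form $\langle\,,\rangle_{\phi_0}$ depends continuously on $\theta$. It is nondegenerate on the whole arc, because $\kappa\notin\mathbb Q$ there. Hence it is also positive definite at $\theta=\pi/2$, where $\kappa=\kappa_0:=-1/\sqrt{r^\vee}$.

*Step 3: the contradiction at $\kappa_0$.* For irrational $\kappa<0$, the vector $Q$ is imaginary. So the antilinear map $\sigma:\hat\alpha_j\mapsto-\hat\alpha_j$ gives an involution fixing both orbits.

For such $\kappa\ne\kappa_0$, no involution exchanges the orbits, by Lemma 4.2. By Step 1, the positive involution provided by [KMP2] is $\sigma$. By continuity, $\langle\,,\rangle_\sigma\ge0$ at $\kappa_0$.

At $\kappa_0$, the automorphism $\sigma\phi_0$ has square one. It is not the identity, since it exchanges the orbits. Choose $a\ne0$ with $\sigma\phi_0a=-a$. Then $\langle a,a\rangle_{\phi_0}=-\langle a,a\rangle_\sigma\le0$, contradicting Step 2. ∎

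## 8. Proofs of the main theorems

### Proof of Theorem A

Type $C_n$ reduces to type $B_n$ by duality. In simply-laced types, a real central charge $c<r$ forces $\kappa>0$. So necessity follows in all types from §§5–7.

For sufficiency, [KMP2] covers $\kappa<0$ and the simply-laced range $c\ge r$, and [ACL] covers $c=c_m$. If $c=0$, then $\omega$ lies in the radical and $\mathcal W_\kappa=\mathbb C$. This includes $t=n+\frac12$ and $t=2n+2$.

The remaining algebras of type $B_n$ were identified by Creutzig and Linshaw. We use [CL, Theorems B.1 and B.2] with their parameters $m=0$ and $\psi=t$.

- For an integer $t$ with $n+2\le t\le2n+1$, put $j=2n+2-t$. Then
$$\mathcal W_\kappa\cong\operatorname{Com}\big(L_j(\mathfrak{so}_{2t-2n-1}),\,L_j(\mathfrak{so}_{2t-2n})\big)^{\mathbb Z_2}.$$
- For $t=n+1$, it is the $\mathbb Z_2$-orbifold of one free boson.
- For $t=n+\frac32$, it is the $\mathbb Z_2$-orbifold of the $\mathfrak{sl}_2$ parafermion algebra of level $2n+1$.

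All these affine levels are positive integers. Commutants of unitary subalgebras and fixed points of unitary automorphisms are unitary [CKLW], so these algebras are unitary.

Finally, for $n=2$ the values $t=\frac83$ and $t=\frac{10}3$ are dual to $t=5$ and $t=\frac72$. ∎

### Proof of Theorem B

Suppose $\mathcal W^\kappa$ has a unitary highest weight module $M$. By [KMP2, Theorem 1.1], the existence of a nonzero unitary positive energy module implies that $\mathcal W_\kappa$ is unitary. By Theorem A, $c=c_m$. By duality we may take $\kappa=p/q=(m+1)/m$. Put $\ell=m-\mathsf h$.

The maximal ideal of the universal affine vertex algebra is generated by a singular vector of weight $(p-\mathsf h+1)\vartheta$ and depth $(p-\mathsf h+1)q$, where $\vartheta$ is the highest root [KW1]. Reduction is exact on the Kazhdan–Lusztig category [A15], and $(\vartheta,\rho^\vee)=\mathsf h-1$. So the maximal ideal $I$ of $\mathcal W^\kappa$ has no vectors of weight below
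$$(p-\mathsf h+1)(q-\mathsf h+1)=(\ell+1)(\ell+2).$$
Since $r<\mathsf h\le m$, we also have
$$c_m=\frac{r\ell(m+\mathsf h+1)}{m(m+1)}\le2\ell .$$
Thus $I_d=0$ for all $d\le c/16$. By Proposition 3.2, $I$ acts trivially on $M$, so $M$ is a $\mathcal W_\kappa$-module.

Conversely, by [ACL], $\mathcal W^\kappa$ is the diagonal commutant in $V^\ell(\mathfrak g)\otimes L_1(\mathfrak g)$, so it carries the compact involution. Every irreducible $\mathcal W_\kappa$-module occurs in a tensor product of integrable modules of levels $\ell$ and $1$ [ACL], and is therefore unitary. ∎

## References

- [A07] T. Arakawa, *Representation theory of W-algebras*, Invent. Math. 169 (2007).
- [A15] T. Arakawa, *Rationality of W-algebras: principal nilpotent cases*, Ann. of Math. 182 (2015).
- [ACL] T. Arakawa, T. Creutzig, A. Linshaw, *W-algebras as coset vertex algebras*, Invent. Math. 218 (2019).
- [AEM] T. Arakawa, J. van Ekeren, A. Moreau, *Singularities of nilpotent Slodowy slices and collapsing levels of W-algebras*, Forum Math. Sigma 12 (2024).
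- [AF] T. Arakawa, E. Frenkel, *Quantum Langlands duality of representations of W-algebras*, Compos. Math. 155 (2019).
- [AFO] M. Aganagic, E. Frenkel, A. Okounkov, *Quantum q-Langlands correspondence*, Trans. Moscow Math. Soc. 79 (2018), Appendix.
- [CDN] T. Creutzig, G. Dhillon, S. Nakatsuka, *The Kazhdan–Lusztig category of W-algebras of simply-laced Lie algebras at irrational levels*, arXiv:2603.04667.
- [CKL] T. Creutzig, V. Kovalchuk, A. Linshaw, *Building blocks for W-algebras of classical types*, arXiv:2409.03465.
- [CKLW] S. Carpi, Y. Kawahigashi, R. Longo, M. Weiner, *From vertex operator algebras to conformal nets and back*, Mem. Amer. Math. Soc. 254 (2018).
- [CL] T. Creutzig, A. Linshaw, *Trialities of orthosymplectic W-algebras*, Adv. Math. 409 (2022); arXiv:2102.10224.
- [CTW] S. Carpi, Y. Tanimoto, M. Weiner, *Unitary representations of the $W_3$-algebra with $c\ge2$*, arXiv:1910.08334.
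- [FQS] D. Friedan, Z. Qiu, S. Shenker, *Details of the non-unitarity proof for highest weight representations of the Virasoro algebra*, Comm. Math. Phys. 107 (1986).
- [FZ] I. Frenkel, Y. Zhu, *Vertex operator algebras associated to representations of affine and Virasoro algebras*, Duke Math. J. 66 (1992).
- [GKO] P. Goddard, A. Kent, D. Olive, *Unitary representations of the Virasoro and super-Virasoro algebras*, Comm. Math. Phys. 103 (1986).
- [H] Y.-Z. Huang, *$C_1$-cofiniteness and vertex tensor categories*, preprint (2025).
- [KK] V. Kac, D. Kazhdan, *Structure of representations with highest weight of infinite-dimensional Lie algebras*, Adv. Math. 34 (1979).
- [KMP1] V. Kac, P. Möseneder Frajria, P. Papi, *Unitarity of minimal W-algebras and their representations I*, Comm. Math. Phys. (2023); arXiv:2208.02101.
- [KMP2] V. Kac, P. Möseneder Frajria, P. Papi, *On unitary vertex operator algebras*, arXiv:2610.29878.
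- [Ko] B. Kostant, *On the tensor product of a finite and an infinite dimensional representation*, J. Funct. Anal. 20 (1975).
- [KW1] V. Kac, M. Wakimoto, *Modular invariant representations of infinite-dimensional Lie algebras and superalgebras*, Proc. Natl. Acad. Sci. USA 85 (1988).
- [KW2] V. Kac, M. Wakimoto, *On rationality of W-algebras*, Transform. Groups 13 (2008).
- [Miy] M. Miyamoto, *$C_1$-cofiniteness and fusion products for vertex operator algebras*, in Conformal Field Theories and Tensor Categories, Springer (2014).
- [Miz] S. Mizoguchi, Phys. Lett. B 222 (1989); Int. J. Mod. Phys. A 6 (1991).
- [O] OpenAI, *Strongly rational unitary vertex operator algebras and conformal nets*, preprint (2026), github.com/openai/math.
- [Z] Y. Zhu, *Modular invariance of characters of vertex operator algebras*, J. Amer. Math. Soc. 9 (1996).
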